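\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremone}{Theorem 1}
\newtheorem*{theoremtwo}{Theorem 2}
\newtheorem*{theoremthree}{Theorem 3}

\newcommand\A{\mathscr{A}}
\newcommand\ZFU{\textup{ZFU}}

\title{\textbf{Plenitude and Reflection by Swapping Urelements}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Plenitude$^+$ says that there are enough urelements to copy any set. Yao proved in ZF with urelements that, given Plenitude$^+$ and a parametric definition of cardinality, the Collection Principle and the Reflection Principle are equivalent. We give a short proof of this theorem. It combines the L\'evy--Montague argument with one lemma, in which Cantor's theorem provides room for swapping urelements. Duplication, homogeneity and cardinal addition are not needed, and Collection is applied only once. The same argument yields Yao's theorems that Plenitude$^+$ implies the Reflection Principle when cardinality is representable or Small Violations of Choice holds.
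\end{abstract}

\maketitle

\section{Introduction}

Reflection principles say that what is true of the universe is already true of some set. In ZF, reflection can be proved by climbing the chain of the $V_\alpha$. When there is a proper class of \textit{urelements}, no definable chain of sets exhausts the universe, and reflection may fail. Yao \cite{YaoPlenitude} asks when it can be recovered in $\ZFU$, that is, ZF with urelements, from the following axiom.
\begin{itemize}
\item[] (Plenitude$^+$) Every set is in bijection with some set of urelements.
\end{itemize}
The purpose of this paper is to give a simpler proof of his main theorem.

\begin{theorem}[Yao]\label{thm:main}
If Plenitude$^+$ holds and cardinality is parametrically definable, then the Collection Principle and the Reflection Principle are equivalent.
\end{theorem}

\noindent His other two positive theorems come out of the same proof. The second of them concerns Blass's principle of \textit{Small Violations of Choice} (SVC) \cite{Blass}.

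\begin{theorem}[Yao]\label{thm:rep}
If Plenitude$^+$ holds and cardinality is parametrically representable, then the Reflection Principle holds.
\end{theorem}

\begin{theorem}[Yao]\label{thm:svc}
If Plenitude$^+$ and SVC hold, then the Reflection Principle holds.
\end{theorem}

\noindent The proofs are in Section \ref{section:results}. We arrange the universe into a chain of \textit{classes} $U_\alpha$, each invariant under all permutations of urelements. We then show that for each $\alpha$ there is one \textit{set} into which any finitely many members of $U_\alpha$ can be swapped, without moving those that are already in it. This lemma is applied twice: first to run the L\'evy--Montague argument \cite{Levy, Montague} on the classes $U_\alpha$, and then to cut the resulting class down to a set.

The closest earlier argument is Yao's \cite[Lemma 16]{YaoPlenitude}, and several ideas are taken from it: ranking sets of urelements by where their cardinals appear, bounding a set of cardinals by Collection, and moving a witness into an unused copy of the bound. Yao credits the last step to Glazer, who introduced it to repair an error that also affects \cite[Theorem 12]{HamkinsYao}. The main difference is in how the unused copy is found. Yao allows each object to meet only finitely many copies, and keeps track of this with a family of sets closed under unions. We take so many copies that, by Cantor's theorem, a small set cannot meet them all. The reflecting set is then just an intersection $U_\lambda \cap V_\lambda(E)$, and every automorphism we need is a single swap. As a result, the duplication and homogeneity principles, the $\varphi$-covers and their transfer between sets of equal size, and the closure under cardinal addition all drop out. Theorems \ref{thm:rep} and \ref{thm:svc} also no longer require a separate proof of Collection.

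No result of \cite{YaoPlenitude} is assumed. We do not reprove its independence results, or its Lemma 16, which is stated for a duplication hypothesis weaker than Plenitude$^+$.

\section{Preliminaries}\label{section:prelim}

This section fixes notation, recalls the background, and proves two easy known facts.

We work in $\ZFU$, whose language has $\in$ and a predicate $\A$ for urelements. Urelements have no members, Extensionality is restricted to sets, and the other axioms are those of ZF, stated with Separation and Replacement but not Collection. The urelements may form a proper class, and $B \subseteq \A$ always means that $B$ is a \textit{set} of urelements. We write $x \sim y$ if there is a bijection from $x$ to $y$, and $x \preceq y$ if there is an injection. We write $x \preceq^* y$ if $x$ is empty or $y$ maps onto $x$; taking preimages then gives $x \preceq P(y)$.

The \textit{kernel} $ker(x)$ is the set of urelements in the transitive closure of $\{x\}$. For $B \subseteq \A$, let
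\[
V_0(B) = B, \qquad V_{\alpha+1}(B) = P(V_\alpha(B)) \cup B, \qquad V_\gamma(B) = \bigcup_{\alpha<\gamma} V_\alpha(B) \ \text{ for limit } \gamma.
\]
These sets are transitive and increase with both $\alpha$ and $B$. Their union over all $\alpha$ is the class $V(B) = \{x \mid ker(x) \subseteq B\}$.

A permutation $\pi$ of a set of urelements acts on all objects: it fixes the remaining urelements, and $\pi x = \{\pi y \mid y \in x\}$ for sets $x$. By an \textit{automorphism} we always mean a map of this kind, so quantification over automorphisms is first-order. For every formula $\varphi$ with all its free variables shown, $\varphi(\vec x) \leftrightarrow \varphi(\pi \vec x)$. In particular, $\pi V_\alpha(B) = V_\alpha(\pi B)$ and $ker(\pi x) = \pi\, ker(x)$. Also, $\pi x \sim x$ for every set $x$, and $\pi x = x$ if $\pi$ is the identity on $ker(x)$.

The Collection Principle and the Reflection Principle are the following schemes, where $\varphi^t$ is $\varphi$ with its quantifiers restricted to $t$.
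\begin{itemize}
\item[] (Collection) If $\forall x \in w\ \exists y\ \varphi(x,y,u)$, then there is a set $v$ such that $\forall x \in w\ \exists y \in v\ \varphi(x,y,u)$.
\smallskip
\item[] (RP) Every set is a subset of a transitive set $t$ that \textit{reflects} $\varphi$, i.e., such that $\varphi(\vec x) \leftrightarrow \varphi^t(\vec x)$ for all $\vec x \in t$.
\end{itemize}
With the Axiom of Choice, the two schemes are independent of the other axioms and equivalent to each other \cite[Theorem 2.5]{YaoAxiom}. Without it, Glazer and Yao \cite{GlazerYao} show that neither Collection nor Plenitude$^+$ implies RP; we know their manuscript only through the account in \cite{YaoPlenitude}. One implication is standard and always holds.

\begin{prop}\label{prop:easy}
RP implies Collection.
\end{prop}
\begin{proof}
Suppose that $\forall x \in w\ \exists y\ \varphi(x,y,u)$. Let $t \supseteq w \cup \{u,0,1\}$ reflect
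\[
(i = j \land \varphi(x,y,u)) \lor (i \neq j \land \exists y\, \varphi(x,y,u)).
\]
Taking $i,j \in \{0,1\}$, we see that $t$ reflects both $\varphi$ and $\exists y\,\varphi$. So for each $x \in w$ there is a $y \in t$ with $\varphi^t(x,y,u)$, and hence with $\varphi(x,y,u)$.
\end{proof}

\begin{definition}
Cardinality is \textit{parametrically definable} if there is a class function $x \mapsto |x|$ on all sets, defined from some parameter $p$, such that $|x| = |y|$ exactly when $x \sim y$. It is \textit{parametrically representable} if there is such a function that also satisfies $|x| \sim x$ for all sets $x$.
\end{definition}

\noindent The next fact and its proof are from \cite[Lemma 9(2)]{YaoPlenitude}.

\begin{lemma}\label{lemma:kernel}
Assume Plenitude$^+$, and let $x \mapsto |x|$ and $p$ be as above. Then $|x| \in V(ker(p))$ for every set $x$.
\end{lemma}
\begin{proof}
Suppose that $a \in ker(|x|) - ker(p)$. The urelements form a proper class, as otherwise Plenitude$^+$ would give $P(\A) \preceq \A$. So there is an urelement $b \notin ker(|x|) \cup ker(p)$. The automorphism $\pi$ that swaps $a$ and $b$ fixes $p$, so $\pi |x| = |\pi x| = |x|$. But $b$ is in the kernel of $\pi|x|$ and not in that of $|x|$.
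\end{proof}

\section{$\ZFU$ Results}\label{section:results}

\subsection{Swapping}
All we need from cardinality is a way of measuring sets of urelements by ordinals.

\begin{definition}
A \textit{gauge} is a class function, definable with parameters, that assigns an ordinal $\|B\|$ to each $B \subseteq \A$ so that
\begin{itemize}
\item[(G1)] $\|B\| = \|B'\|$ whenever $B \sim B'$; and
\item[(G2)] for every $\alpha$ there is a set $c$ such that $B \preceq c$ whenever $\|B\| < \alpha$.
\end{itemize}
Given a gauge, let
\[
U_\alpha = \bigcup \{V_\alpha(B) \mid B \subseteq \A \text{ and } \|B\| < \alpha\}.
\]
\end{definition}

\noindent The classes $U_\alpha$ inherit the usual properties of the $V_\alpha(B)$: they are transitive, they increase with $\alpha$, they are continuous at limits, and every object lies in one of them. Moreover, since $\pi V_\alpha(B) = V_\alpha(\pi B)$ and $\pi B \sim B$, (G1) gives
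\begin{equation}\label{eq:invariant}
x \in U_\alpha \ \leftrightarrow\ \pi x \in U_\alpha \qquad \text{for every automorphism } \pi.
\end{equation}
This holds even if $\pi$ moves the parameters that define the gauge.

\begin{lemma}\label{lemma:swap}
Assume Plenitude$^+$ and fix a gauge. For every ordinal $\alpha$ and every $D \subseteq \A$, there is a set of urelements $E \supseteq D$ with the following property. For any $x_1, \dots, x_n \in U_\alpha$, some automorphism moves all the $x_i$ into $V_\alpha(E)$ and fixes each $x_i$ that is already in $V_\alpha(E)$.\footnote{Finding a missed column by a cardinality argument is a familiar device in choiceless cardinal arithmetic. Yao \cite[Lemma 13]{YaoPlenitude} uses a version with Hartogs numbers to obtain disjoint copies of a given set of urelements.}
\end{lemma}
\begin{proof}
Take $c$ for $\alpha$ as in (G2), and let $C = \omega \times c$. By Plenitude$^+$, there is an injection $f$ from $C \times P(C)$ into the urelements. Let $E = D \cup \operatorname{ran}(f)$. The \textit{columns} $E_z = f[C \times \{z\}]$, for $z \in P(C)$, are pairwise disjoint copies of $C$ inside $E$.

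Suppose that $x_i \in V_\alpha(B_i)$ and $\|B_i\| < \alpha$ for $1 \leq i \leq n$. Let $K = B_1 \cup \dots \cup B_n$, so that $K \preceq n \times c \preceq C$. If $K$ met every column, then sending the members of $K \cap E_z$ to $z$ would map a subset of $K$ onto $P(C)$. A subset of $C$ would then map onto $P(C)$, contrary to Cantor's theorem. So some column $E_z$ is disjoint from $K$.

Take an injection $g \colon K - E \to E_z$. Its domain and range are disjoint, so there is an automorphism $\pi$ that swaps $a$ with $g(a)$ for each $a \in K - E$ and moves no other urelement. Since $E_z$ misses $K$, $\pi$ is the identity on $K \cap E$. Hence $\pi K \subseteq E$, and $\pi x_i \in V_\alpha(\pi B_i) \subseteq V_\alpha(E)$ for each $i$. If $x_i \in V_\alpha(E)$, then $ker(x_i) \subseteq K \cap E$, so $\pi x_i = x_i$.
\end{proof}

\begin{lemma}\label{lemma:RP}
If Plenitude$^+$ holds and there is a gauge, then RP holds.
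\end{lemma}
\begin{proof}
Fix a formula $\varphi$, written without $\forall$, and a set $u$. For each of the finitely many subformulas $\exists y\, \psi(\vec x, y)$ of $\varphi$, let $h_\psi(\vec x)$ be the least $\beta$ such that $\exists y \in U_\beta\ \psi(\vec x, y)$, or $0$ if there is no such $\beta$. By \eqref{eq:invariant}, $h_\psi(\pi \vec x) = h_\psi(\vec x)$ for every automorphism $\pi$.

Given $\alpha$, take any $E$ as in Lemma \ref{lemma:swap}. Every value of $h_\psi$ at a tuple from $U_\alpha$ is then also its value at a tuple from the set $V_\alpha(E)$, so these values are bounded by Replacement. We may therefore define $F(\alpha)$ to be the least ordinal above $\alpha$ and above $h_\psi(\vec x)$ for all the $\psi$ and all $\vec x \in U_\alpha$. This definition does not mention $E$, so no choice is involved.

Take $D \subseteq \A$ and $\lambda_0 > \|D\|$ with $u \in V_{\lambda_0}(D)$. Let $\lambda_{n+1} = F(\lambda_n)$ and $\lambda = \sup_{n<\omega} \lambda_n$. Apply Lemma \ref{lemma:swap} to $\lambda$ and $D$ to get $E$, and let
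\[
t = U_\lambda \cap V_\lambda(E).
\]
Then $t$ is a transitive set and $u \in t$, so $u \subseteq t$.

We verify the Tarski--Vaught condition. Let $\exists y\, \psi(\vec x, y)$ be a subformula of $\varphi$ that is true of some $\vec x \in t$. For some $n$, all of $\vec x$ lie in $U_{\lambda_n}$, so there is a $y \in U_{\lambda_{n+1}} \subseteq U_\lambda$ with $\psi(\vec x, y)$. By the choice of $E$, applied to $\vec x$ and $y$, some automorphism $\pi$ fixes $\vec x$ and moves $y$ into $V_\lambda(E)$. Then $\psi(\vec x, \pi y)$ holds, and $\pi y \in t$ by \eqref{eq:invariant}. It follows by induction on subformulas that $t$ reflects $\varphi$.
\end{proof}

\noindent It remains to find a gauge. This is the only place where Collection is used.

\begin{theoremone}
If Plenitude$^+$ holds and cardinality is parametrically definable, then Collection and RP are equivalent.
\end{theoremone}
\begin{proof}
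One direction is Proposition \ref{prop:easy}. For the other, assume Collection. Let $x \mapsto |x|$ be defined from $p$, and let $A = ker(p)$. By Lemma \ref{lemma:kernel}, we can define
\begin{equation}\label{eq:gauge}
\|B\| = \text{the least } \beta \text{ such that } |B| \in V_\beta(A).
\end{equation}
(G1) is immediate. For (G2), fix $\alpha$. The cardinals $|B|$ with $\|B\| < \alpha$ all lie in $V_\alpha(A)$, so they form a set. By Collection, some set $v$ contains a set of each of these cardinalities. Then $B \preceq \bigcup v$ whenever $\|B\| < \alpha$. So we have a gauge, and RP holds by Lemma \ref{lemma:RP}.
\end{proof}

\subsection{Representable cardinality and SVC}
Under either of the remaining hypotheses, the bound in (G2) can be written down explicitly.

\begin{theoremtwo}
If Plenitude$^+$ holds and cardinality is parametrically representable, then RP holds.
\end{theoremtwo}
\begin{proof}
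Define $\|B\|$ by \eqref{eq:gauge}, using a cardinality function with $|x| \sim x$. If $\|B\| < \alpha$, then $B \sim |B| \subseteq V_\alpha(A)$. So (G2) holds with $c = V_\alpha(A)$, and Lemma \ref{lemma:RP} applies.
\end{proof}

\begin{definition}
SVC says that there is a set $S$ such that every set $x$ satisfies $x \preceq^* S \times \beta$ for some ordinal $\beta$.
\end{definition}

\begin{theoremthree}
If Plenitude$^+$ and SVC hold, then RP holds.
\end{theoremthree}
\begin{proof}
Let $S$ witness SVC, and let $\|B\|$ be the least $\beta$ with $B \preceq^* S \times \beta$. (G1) is immediate. If $\|B\| = \beta < \alpha$, then $B \preceq P(S \times \beta) \subseteq P(S \times \alpha)$. So (G2) holds with $c = P(S \times \alpha)$, and Lemma \ref{lemma:RP} applies.
\end{proof}

\noindent Neither hypothesis of Lemma \ref{lemma:RP} can be omitted. The gauge is needed by the result of Glazer and Yao quoted in Section \ref{section:prelim}. As for Plenitude$^+$, it cannot even be restricted to ordinals: SVC supplies a gauge, but SVC together with that restriction does not prove Collection \cite[Theorem 4]{YaoPlenitude}.

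\begin{thebibliography}{9}

\bibitem{Blass}
Andreas Blass, \textit{Injectivity, projectivity, and the axiom of choice}, Transactions of the American Mathematical Society \textbf{255} (1979), 31--59.

\bibitem{GlazerYao}
Elliot Glazer and Bokai Yao, \textit{Reflection principles in ZFU}, manuscript, as cited in \cite{YaoPlenitude}.

\bibitem{HamkinsYao}
Joel David Hamkins and Bokai Yao, \textit{Reflection in second-order set theory with abundant urelements bi-interprets a supercompact cardinal}, Journal of Symbolic Logic \textbf{89} (2024), no.~3, 1007--1043.

\bibitem{Levy}
Azriel L\'evy, \textit{Axiom schemata of strong infinity in axiomatic set theory}, Pacific Journal of Mathematics \textbf{10} (1960), 223--238.

\bibitem{Montague}
Richard Montague, \textit{Fraenkel's addition to the axioms of Zermelo}, in Essays on the Foundations of Mathematics, Magnes Press, Jerusalem, 1961, 91--114.

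\bibitem{YaoAxiom}
Bokai Yao, \textit{Axiomatization and forcing in set theory with urelements}, Journal of Symbolic Logic, published online 2024, doi:10.1017/jsl.2024.58.

\bibitem{YaoPlenitude}
Bokai Yao, \textit{Plenitudinous urelements and the definability of cardinality}, arXiv:2508.20641, 2025.

\end{thebibliography}

\end{document}
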